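\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sO}{\mathsf O}

\begin{document}
\title[Companion Nahm sums of type $D_r$]{Companion Nahm Sums for the Inverse Cartan Matrix of Type $D_r$: the Complete List in All Large Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang conjectured that there are $r-1$ nonzero vectors for which the Nahm sum of the inverse Cartan matrix of type $D_r$ can be expressed through the characters of the superconformal minimal model $\mathrm{SM}_{\rm eff}(8r+4,2)$. L.~Wang and S.~Wang constructed about half that many. We determine all such vectors for every sufficiently large $r$, with no arithmetic condition on $r$. Up to the diagram symmetry, the list of Wang and Wang is complete for odd $r$ and lacks exactly one vector for even $r$. Hence the conjecture holds for only finitely many ranks. The proof combines the Bailey lattice with a divergence criterion for the asymptotic series at $q=1$.
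\end{abstract}
\maketitle

\section{Introduction}

Identities of Rogers--Ramanujan type convert $q$-hypergeometric series into infinite products, and so exhibit them as modular functions. Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and write
\[
(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k),\qquad J_{a,m}=(q^a;q^m)_\infty(q^{m-a};q^m)_\infty(q^m;q^m)_\infty .
\]
For a positive definite $A\in\Q^{r\times r}$, a vector $B\in\Q^r$ and $C\in\Q$, Nahm's problem asks when
\[
f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^{\rm T}An+n^{\rm T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
\]
is modular. Zagier \cite{Zagier} answered this in rank one. For rank two see \cite{VZ,HB}, and for recent results on Cartan matrices see \cite{Milas}.

From now on $r\ge3$, $M=2r+1$ and $A=\mathcal C(D_r)^{-1}$, where the nodes $r-1$ and $r$ are both joined to $r-2$. Up to constant factors, the NS and R characters of $\mathrm{SM}_{\rm eff}(8r+4,2)$ are the series $\chi_j=\chi_{-j}$ with $|j|<2M$ given by
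\[
\chi_j=q^{\frac{j^2}{16M}}\frac{J_{M-j/2,2M}}{(q;q)_\infty}\times
\begin{cases}q^{-1/16}(-q^{1/2};q)_\infty,&j\text{ odd},\\ (-q;q)_\infty,&j\text{ even}.\end{cases}
\]
We call $B\in\Q^r$ a \emph{character vector} if $f_{A,B,C}$ is a linear combination of the $\chi_j$ for some $C$. Such a Nahm sum is modular. Sun and Wang \cite{SW} predicted an expression of this kind for $B=0$, and similar expressions for $r-1$ further vectors. In particular they predicted the following.

\begin{conj}\label{conj}
There are at least $r-1$ nonzero character vectors.
\end{conj}

Wang and Wang \cite[Theorems 1.2 and 1.3]{WW} found $\lfloor(r+4)/2\rfloor$ character vectors. These are the vectors $B_\lambda$ with $0\le\lambda\le\lfloor r/2\rfloor$, where
\[
(B_\lambda)_i=\max\big(0,\lfloor(i+2\lambda+1-r)/2\rfloor\big)\ \ (i\le r-2),\qquad (B_\lambda)_{r-1}=(B_\lambda)_r=\lambda/2,
\]
together with
\[
B^{(0)}=\tfrac12(1,0,\dots,1,0,0,1)^{\rm T}\ \ (r\text{ even}),\qquad
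B^{(1)}=\tfrac14(-2,0,\dots,0,-2,1,-1)^{\rm T}\ \ (r\text{ odd}).
\]
They left open the problem of finding the remaining ones. In even rank there is one more.

\begin{theorem}\label{thm-id}
Let $r\ge4$ be even and $B^{(2)}=B^{(0)}-(0,1,\dots,1,\frac12,\frac12)^{\rm T}$. Then
\[
f_{A,B^{(2)},0}(q)=2\frac{(-q;q)_\infty}{(q;q)_\infty}J_{2r-1,4r+2}
+q^{\frac{r-4}8}\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty}\big(J_{r+\frac52,4r+2}+qJ_{r-\frac32,4r+2}\big).
\]
Equivalently, $f_{A,B^{(2)},1/M}=2\chi_4+\chi_{M-4}+\chi_{M+4}$.
\end{theorem}

Our main result is that nothing else occurs once the rank is large.

\begin{theorem}\label{thm-main}
There is an $r_0$ such that for every $r\ge r_0$ the character vectors are, up to interchanging the last two coordinates, exactly
\[
B_0,\dots,B_{(r-1)/2},\,B^{(1)}\quad(r\text{ odd}),\qquad\quad B_0,\dots,B_{r/2},\,B^{(0)},\,B^{(2)}\quad(r\text{ even}).
\]
As a consequence, there are exactly $(r+3)/2$ nonzero character vectors for odd $r\ge r_0$ and $(r+8)/2$ for even $r\ge r_0$, and Conjecture \ref{conj} is false for all but finitely many $r$.
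\end{theorem}

No assumption is made on the size or denominators of $B$, on the number of characters involved, or on the factorization of $2r+1$. Some lower bound on $r$ is needed in the last assertion, since the listed vectors and their mirror images confirm Conjecture \ref{conj} for $r=3,4,5,6,8,10$. We do not obtain a numerical value for $r_0$, and we do not exclude modular Nahm sums outside the span of the $\chi_j$.

Testing modularity through the expansion at $q=1$ is the method of Terhoeven, Zagier \cite{Zagier} and Vlasenko--Zwegers \cite{VZ}. It is usually applied to a few coefficients in a fixed rank. We use instead the growth of the late coefficients of a Galois conjugate of the expansion, which forces certain second differences of $B$ to be nonnegative. Equidistribution of roots of unity then bounds these differences, and the first subleading coefficient decides the remaining cases.

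Section \ref{sec-pre} contains the Bailey lattice formula and the analytic tools. Both theorems are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

Let $e_1,\dots,e_r$ be the standard basis and $\cP=\Z^r\cup(\frac12+\Z)^r$ the weight lattice. Put $\omega=\frac12(1,\dots,1)$ and
\[
\alpha_i=e_i-e_{i+1}\ \ (i\le r-2),\qquad\alpha_{r-1}=e_{r-1}+e_r,\qquad\alpha_r=e_{r-1}-e_r .
\]
As in \cite{WW} we substitute $n_i=s\cdot\alpha_i$. With $b=\sum B_i\alpha_i$ this gives
\[
F(b):=f_{A,B,0}(q)=\sum_{s\in\cP,\ s\cdot\alpha_i\ge0}\frac{q^{\frac12|s|^2+b\cdot s}}{\prod_i(q;q)_{s\cdot\alpha_i}} .
\]
The vectors $B_\lambda$, $B^{(0)}$, $B^{(1)}$, $B^{(2)}$ correspond to
\[
\sum_{l=1}^\lambda e_{r+1-2l},\qquad\tfrac12(1,-1,\dots,1,-1),\qquad\tfrac12(-1,1,\dots,-1,1,1),\qquad\tfrac12(1,-1,\dots,1,-1)-e_2 .
\]
The function $F(b)$ is even in $b_r$, which is the diagram symmetry. Cancelling the factor $1-q^{n_{r-1}}$ gives
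\begin{equation}\label{rec}
F(b)=F(b+\alpha_{r-1})+q^{r/8+b\cdot\omega}F(b+\omega).
\end{equation}
We attach to $b$ the numbers $d=-2b_r$ and
\[
m_1=b_1+b_r,\quad m_2=b_2-b_r,\quad m_j=b_j-b_{j-2}\ \ (3\le j\le r),\quad m_{r+1}=1+b_r-b_{r-1}.
\]
They are integers when $b\in\cP$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
\begin{equation}\label{parity}
\sum_{j\text{ even}}m_j=[r\text{ odd}],\qquad\sum_{j\text{ odd}}m_j=[r\text{ even}]-d .
\end{equation}

Put $q=e^{-\ep}$, $\delta=i\ep/4$, $S_j=2\sin j\theta$ and $c_j=\cot j\theta$. On functions of $\theta$ we use the operators
\[
\phi_j=j\theta+\frac\ep4\partial_\theta,\qquad e^{\pm i\phi_j}g=q^{j/8}e^{\pm ij\theta}g(\theta\pm\delta),\qquad\cD_j=\frac1{\sin2\theta}\sin\phi_j .
\]
Thus $\cD_j$ is a conjugate of the Askey--Wilson operator. For $n\in\Z$ let $K_n=\prod_l(2\cos(\theta+l\delta))^{\operatorname{sgn}n}$, where $l=1-|n|,3-|n|,\dots,|n|-1$. For $b\in\cP$ define
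\begin{equation}\label{word}
\psi_b=S_2S_1^{-d}\,\cD_{r+1}^{m_{r+1}}K_{b_r-b_{r-1}}\cdots\cD_4^{m_4}K_{b_3-b_2}\,\cD_3^{m_3}K_{b_2-b_1}\,1 .
\end{equation}
Negative powers are taken on formal power series in $\ep$. Finally, let $w(x)=q^{1/24}(-q;q)_\infty$ for $x\in\Z$ and $w(x)=2^{-1/2}q^{-1/48}(-q^{1/2};q)_\infty$ for $x\in\frac12+\Z$.

The next lemma puts the Bailey lattice computations of \cite{AAB,BIS,WW} into operator form.

\begin{lemma}\label{lem-bailey}
Let $b\in\cP$ with $d\in\{0,1\}$ and $m_3,\dots,m_{r+1}\ge0$. Then
\begin{equation}\label{exact}
F(b)=\frac{q^{c(b)-1/24}}{(q;q)_\infty}\sum_{x\in\frac12\Z}w(x)e^{\pi ix/2}q^{Mx^2/4}\psi_b(-i\ep x/2),
\end{equation}
where $c(b)=\frac38(1-d)-\frac14\sum_{j\ge3}m_j+\sum_{j<r}\big(\frac18(b_j-b_{j+1})^2-\frac12b_j^2\big)$.
\end{lemma}

\begin{proof}
Let $\theta=-i\ep x/2$, $E(u)=(-q^{u+1/2};q)_\infty$ and $\{N;x\}=1/((q;q)_{N-x}(q;q)_{N+x})$, where $1/(q;q)_u=(q^{u+1};q)_\infty/(q;q)_\infty$. In \cite[Section 3]{WW} the sum over $s_r=t$ is expressed through four Bailey pairs of Slater \cite{Slater}, the two for $d=0$ being lifted from $a$ to $aq$. The four formulas can be written together as
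\begin{equation}\label{seed}
\sum_{t\in s+\Z}q^{\frac{t^2-dt}2}\{s;t\}=\frac{q^{\frac13-\frac{3d}8}}{E(s-\frac d2)}\sum_{x\in s+\frac{1-d}2+\Z}w(x)e^{\frac{\pi ix}2}q^{\frac{3x^2}4}S_2S_1^{-d}\,\{s+\tfrac{1-d}2;x\}.
\end{equation}
For real $x$ put $\Psi_{0,e}=1$ and
\[
\Psi_{j,e}(x)=(q;q)_\infty\sum_{\substack{s_1\ge\dots\ge s_j\\ s_i\in x-e/2+\Z_{\ge0}}}\frac{q^{\sum_{i\le j}(s_i^2/2+b_is_i)}}{\prod_{i<j}(q;q)_{s_i-s_{i+1}}}\,\frac{\{s_j+e/2;x\}}{E(s_j+b_{j+1})}.
\]
For $e=b_j+b_{j+1}$ and $u=x-e/2$, the $q$-Chu--Vandermonde sum gives
\[
\sum_{k=u}^s\frac{q^{k^2/2+b_jk}}{(q;q)_{s-k}}\frac{\{k+e/2;x\}}{E(k+b_{j+1})}=q^{u^2/2+b_ju}\frac{E(u+b_j)}{E(u+b_{j+1})}\frac{\{s+e/2;x\}}{E(s+b_j)} .
\]
Hence $\Psi_{j,e}=q^{x^2/2+(b_j-b_{j+1})^2/8-b_j^2/2}K_{b_{j+1}-b_j}\Psi_{j-1,e}$ for this $e$ (let $s\to\infty$ when $j=1$). Since $\{N-\frac12;x\pm\frac12\}=(1-q^{N\mp x})\{N;x\}$, we also have
\[
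(q^x-q^{-x})\Psi_{j,e}(x)=q^x\Psi_{j,e-1}(x+\tfrac12)-q^{-x}\Psi_{j,e-1}(x-\tfrac12).
\]
So raising $e$ by one applies $q^{-1/4}\cD_{j+2}$ to $q^{-jx^2/2}\Psi_{j,e}$. After step $j$ we raise $e$ by $m_{j+2}$, and we end with $\Psi_{r-1,1-d}$. Now \eqref{seed} gives \eqref{exact}.
\end{proof}

Let $z\in(0,1)^r$ solve $1-z_i=\prod_jz_j^{A_{ij}}$. By \cite[Theorem 2.3]{VZ}, as $\ep\to0^+$,
\[
F(b)\sim2M^{-1/2}e^{\alpha/\ep}\Phi(b),\qquad\Phi(b)=P(b)\big(1+L(b)\ep+\cdots\big),\qquad P(b)=P(0)\prod z_i^{B_i}>0 .
\]
Here $\alpha$ is independent of $b$, and all coefficients in the bracket are polynomials in $b$. The polynomial $L$ is quadratic, with leading part $\frac12B^{\rm T}\tilde A^{-1}B$ where $\tilde A=A+\operatorname{diag}(z_i/(1-z_i))$. If $q^CF(b)$ is modular, then \cite[Corollary 3.2]{VZ}
\begin{equation}\label{trivial}
\Phi(b)=P(b)e^{C\ep}.
\end{equation}

Call an integer $a$ \emph{admissible} if $a\equiv1\pmod4$ and $\gcd(a,M)=1$. Put
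\[
\theta_a=\frac{\pi a}{2M},\qquad\cG_a[g]=\exp\Big(-\frac\ep{4M}\partial_\theta^2\Big)g\,\Big|_{\theta=\theta_a}.
\]
Replacing $\theta_1$ by $\theta_a$ is a Galois automorphism fixing $i$. At these points
\begin{equation}\label{rel}
S_2=S_1S_rS_{r+1},\qquad S_{r-1}/S_{r+1}=1-S_1 .
\end{equation}

\begin{lemma}\label{lem-asy}
We have $\alpha=\frac{\pi^2}4(1-\frac1M)$. For all $b\in\cP$ with $d\in\{0,1\}$ we have $\Phi(b)=q^{c(b)}\cG_1[\psi_b]$. For all $b$ we have $P(b)=\prod_{j=1}^{r+1}S_j(\theta_1)^{m_j}$.
\end{lemma}

\begin{proof}
Suppose first that $m_3,\dots,m_{r+1}\ge0$. The operators in \eqref{word} preserve even holomorphic functions on the strip $|\operatorname{Re}\theta|<\pi/2$. They also preserve exponential bounds on closed substrips, uniformly for small $\ep>0$. Apply Poisson summation to each coset of $\Z$ in \eqref{exact}. The frequencies are $\pi l/2$ with $l\equiv1\pmod4$. Move the contour to $\operatorname{Re}\theta=\theta_1$ for $l=1$ and to $\operatorname{Re}\theta=\pm3\theta_1$ otherwise. The latter terms are exponentially smaller, and the former has the expansion $\sqrt{4\pi/(M\ep)}\,e^{-\pi^2/(4M\ep)}\cG_1[\psi_b]$. On both cosets $q^{-1/24}w(x)/(q;q)_\infty\sim\sqrt{\ep/(4\pi)}\,e^{\pi^2/(4\ep)}$ to all orders. This proves the first two assertions in this case.

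We have $\cD_j=S_j/S_2+O(\ep)$. Hence the constant term of $\psi_b$ is $\prod S_j^{m_j}$, and after dividing by it each coefficient of $\psi_b$ is a polynomial in $(m_3,\dots,m_{r+1})\in\Z^{r-1}$. The same holds for $\Phi(b)$, so the sign restriction can be dropped. The last assertion follows because $\log P(b)$ is affine in $b$.
\end{proof}

\begin{lemma}\label{lem-L}
Let $b\in\Q^r$, and let $n_1,\dots,n_{r+1}$ be the numbers $m_j$ attached to $(b_1,\dots,b_{r-1},0)$. Thus $n_j=m_j+\frac d2$ for $j=1,r,r+1$, $n_2=m_2-\frac d2$, and $n_j=m_j$ otherwise. For $j\le k$ put
\[
V(j,k)=j\Big(1-\frac{2k}M\Big)c_jc_k-c_k\big(c_1-[j\equiv k\ (\mathrm{mod}\ 2)]\tan\theta\big).
\]
Then $4L(b)-\Lambda(\theta_1)\in\Q$, where
\[
\Lambda=\sum_{j<k}n_jn_kV(j,k)+\sum_j\binom{n_j}2V(j,j)+b_r^2c_r^2 .
\]
\end{lemma}

\begin{proof}
Let $b\in\cP$ with $d=0$ and $m_3,\dots,m_{r+1}\ge0$. We have $K_n=(2\cos\theta)^n+O(\ep^2)$ and
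\[
\cD_kg=q^{k/8}\frac{S_k}{S_2}\Big(g+\frac\ep4c_kg'+O(\ep^2)\Big).
\]
After $l$ applications of $\cD_k$ in \eqref{word}, the constant term is $S_k^lS_1^{-b_{k-1}}S_2^{-b_{k-2}-l}\prod_{j<k}S_j^{m_j}$. Sum $c_k$ times its logarithmic derivative over $k$ and $l$, using $2c_2=c_1-\tan\theta$, and add the term $-\psi_b''/(M\psi_b)$ coming from $\cG_1$. The result is $\Lambda$ up to a rational number. Both sides are polynomials in $b$, so this extends to all rational $b$ with $b_r=0$.

By Lemma \ref{lem-asy} and \eqref{rel}, $z_{r-1}=z_r=1-S_1$. So $(0,\dots,0,\frac12,-\frac12)^{\rm T}$ is an eigenvector of $\tilde A$ with eigenvalue $1/S_1-1/2$. Since $L$ is even in $b_r$, its dependence on $b_r$ is $\frac14b_r^2(c_r^2-1)$.
\end{proof}

Next we evaluate negative powers of $\cD_j$; compare Cooper's formula \cite{Cooper} for positive powers. For $\Pi(\theta,\theta')=\sum_\nu U_\nu(\theta)U'_\nu(\theta')$ and an operator $O$, write $\Pi\star O=\sum_\nu U_\nu OU'_\nu$. For $\mu\ge1$ put
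\[
\Pi_\mu=\prod_{l=2-\mu,\,4-\mu,\dots,\,\mu-2}\big(\cos2\theta-\cos2(\theta'+l\delta)\big),\qquad O_\mu=\frac{e^{i(\mu-1)\phi_j}}{\sin\phi_j}.
\]

\begin{lemma}\label{lem-inv}
We have $\cD_j^{-\mu}=\prod_{l=1}^{\mu-1}(i\sin2l\delta)^{-1}\,(\Pi_\mu\star O_\mu)\sin2\theta$.
\end{lemma}

\begin{proof}
The case $\mu=1$ is clear. For $\mu\ge2$ we have
\[
\Pi_\mu(\theta+\delta,\theta')-\Pi_\mu(\theta-\delta,\theta')=-2\sin(2(\mu-1)\delta)\sin2\theta\;\Pi_{\mu-1}.
\]
Also $e^{-i\phi_j}O_\mu=O_{\mu-1}$ and $e^{i\phi_j}O_\mu=O_{\mu-1}+2ie^{i(\mu-1)\phi_j}$. The last term contributes nothing, since $\Pi_\mu(\theta+\delta,\theta+(\mu-1)\delta)=0$. So $\cD_j(\Pi_\mu\star O_\mu)=i\sin(2(\mu-1)\delta)\,\Pi_{\mu-1}\star O_{\mu-1}$.
\end{proof}

Our divergence criterion is a form of Darboux's method. For $R(y,\ep)$ holomorphic at the origin of $\mathbb C^n\times\mathbb C$, let $\langle R\rangle=\exp(\frac\ep2\sum\partial_{y_i}^2)R|_{y=0}$ be its formal Gaussian integral. Write $y=(y_1,y')$ and
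\[
\Omega_\kappa=\{\lambda y:\ y\in\mathbb R^n,\ |y|\le\kappa,\ \lambda\in\mathbb C,\ |\lambda|\le1\}.
\]

\begin{lemma}\label{lem-darboux}
Let $\kappa>0$ and $R=H/(y_1-\kappa)$, with $H$ holomorphic near $\Omega_\kappa\times\{0\}$. If the \emph{residue series} $\langle H(\kappa,y',\ep)\rangle$ is nonzero, then $\langle R\rangle$ diverges.
\end{lemma}

\begin{proof}
Expand $H=\sum H_l\ep^l$, and let $R_{l,k}$ be the part of degree $2k$ of $H_l/(y_1-\kappa)$. The coefficient of $\ep^N$ in $\langle R\rangle$ is $\sum_{l+k=N}\mathbb E[R_{l,k}(y)]$, with $y$ a standard real Gaussian vector. For a real unit vector $u$, Cauchy's formula on the line $\mathbb Cu$ gives
\[
R_{l,k}(u)=-[\,|u_1|>1-\sigma\,]\,u_1^{2k}\kappa^{-2k-1}H_l(\kappa u/u_1)+O(C_0^l\rho^{-2k}),
\]
with constants $\sigma>0$, $\rho>\kappa$ and $C_0$. If $H(\kappa,y',\ep)$ vanishes to order $2s$ at the origin, then $H_l(\kappa,y')=O(C_0^l|y'|^{\max(2s-l,0)})$. In that case the coefficient of $\ep^N$ is $O((2N-1)!!\,\kappa^{-2N}N^{-s})$.

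Let the residue series have order $\nu$, take $s>\nu$, and let $H_*(y',\ep)$ be the Taylor polynomial of $H(\kappa,y',\ep)$ of degree $2s-1$. The estimate applies to $H-H_*$, while
\[
\Big\langle\frac{H_*}{y_1-\kappa}\Big\rangle=-\langle H_*\rangle\sum_N(2N-1)!!\,\kappa^{-2N-1}\ep^N .
\]
Since $\langle H_*\rangle$ is a polynomial of order $\nu$, the coefficients of $\langle R\rangle$ have exact order of magnitude $(2N-1)!!\,\kappa^{-2N}N^{-\nu}$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-id}]
Here $d=1$, $m_4=1$, and the other $m_j$ with $j\ge3$ vanish. The first two factors $K$ in \eqref{word} cancel each other, and the remaining ones cancel $S_2/S_1$. Thus $\psi_b=\cD_41=2q^{1/2}\cos2\theta$ and $c(b)=-\frac12$. By Lemma \ref{lem-bailey},
\[
F(b)=\frac{q^{-1/24}}{(q;q)_\infty}\sum_{x\in\frac12\Z}w(x)\cos\frac{\pi x}2\,(q^x+q^{-x})\,q^{Mx^2/4}.
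\]
Put $x=2n$ and $x=\pm(2n+\frac12)$ and apply the Jacobi triple product identity.
\end{proof}

For Theorem \ref{thm-main}, the listed vectors are character vectors by \cite{WW} and Theorem \ref{thm-id}. For the converse, let $b$ correspond to a character vector, say
\[
q^CF(b)=\sum_j\gamma_j\chi_j .
\]
We may assume $d\ge0$ by symmetry, and $\gamma_j\in\Q$ because all these series have rational coefficients. Poisson summation gives
\[
\chi_j\sim 2^{[j\text{ odd}]/2}M^{-1/2}\cos(j\theta_1/2)\,e^{\alpha/\ep}.
\]
So if $\zeta$ is the component of $e^{i\theta_1/2}$ of order $M$, then
\begin{equation}\label{sparse}
P(b)=\sum_jA_j\zeta^j,\qquad A_j\in\Q(e^{\pi i/4}),
\end{equation}
where the terms $\pm j$ come from $\chi_j$.

\begin{prop}\label{prop-lattice}
We have $b\in\cP$, and we may assume that all $j$ in \eqref{sparse} have the same square modulo $M$.
\end{prop}

\begin{proof}
Let $\tau=k/c+i\ep/(2\pi)$ with $c\in\{1,2\}$ and $\gcd(k,c)=1$. We claim that
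\begin{equation}\label{small}
F(b)=o\big(e^{\alpha/(c^2\ep)}\big)\quad\text{unless }kb\in\cP .
\end{equation}
The absolute values of the terms have sum $O(e^{\alpha/(c^2\ep)})$, and this sum is concentrated where $e^{-c\ep n_i}=z_i+o(1)$. For $c=1$ see the proof of \cite[Theorem 2.3]{VZ}. The case $c=2$ follows, since there $(q;q)_n\asymp(q^4;q^4)_{\lfloor n/2\rfloor}$. In this region, Nahm's equations show that replacing $s$ by $s+c\alpha_i$ multiplies a term by $e^{2\pi ikb\cdot\alpha_i}(1+o(1))$. This proves \eqref{small}.

Suppose that an odd prime $p$ divides the order of $b$ modulo $\cP$. Let $P_\nu$ be the part of \eqref{sparse} with $j^2\equiv\nu\pmod M$. Applying \eqref{small} at $\tau\to16k$ gives $\sum_\nu e^{2\pi ik\nu/M}P_\nu=0$ whenever $p\nmid k$. Hence $p\mid M$ and $P_\nu=P_{\nu+M/p}$. Let $p^e\,\|\,M$ and choose $P_\nu\ne0$. For $l=0,1,2$ write
\[
P_{\nu+lM/p}=\sum_{j\bmod p^e}u_l(j)\,\xi^j,
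\]
where $\xi$ is the $p$-component of $\zeta$ and $u_l(j)$ lies in the field of $(8M/p^e)$-th roots of unity. The $u_l$ have disjoint supports, and their differences are constant on cosets of $p^{e-1}\Z$. On some coset $u_0$ is not constant. There it has a zero, at which both $u_1$ and $u_2$ are nonzero. This is impossible.

So the order of $b$ is a power of $2$. All exponents of $F(b)$ then lie in $\Z[\frac12]$, and we may discard all $\chi_j$ outside one class of $j^2$ modulo $M$. It remains to show that $Mb\in\cP$.

At $\tau\to M$ the $\chi_j$ with $j$ odd are $o(e^{\alpha/\ep})$, and those with $j$ even are multiplied by $1$ or $i$. So if the even $j$ contribute to $P(b)$, then \eqref{small} gives $Mb\in\cP$. Otherwise the odd $j$ contribute. Choose their signs so that $j=M+4l$. Then $\sum\gamma_je^{\pi il/M}\ne0$. At $\tau\to M/2$ the $\chi_j$ with $j$ even are $o(e^{\alpha/(4\ep)})$, while Poisson summation gives
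\[
\chi_{M+4l}\sim C_1\big(-e^{2\pi i(M^2-1)/(4M)}\big)^l\,e^{\alpha/(4\ep)}
\]
with $C_1\ne0$ independent of $l$. The bracket is a primitive $2M$-th root of unity, so by Galois conjugation the leading terms do not cancel. Again $Mb\in\cP$.
\end{proof}

We will show that a negative $m_j$ makes $\Phi(b)$ diverge. For this we need a conjugate at which one pole is nearer than all the others. For admissible $a$ and integers $j,h$ put
\begin{equation}\label{wall}
\kappa_j=\frac{2\operatorname{dist}(j\theta_a,\pi\Z)}{\sqrt{j(1-2j/M)}},\qquad\theta_L=\frac{\pi h}j,\qquad\theta_R=\frac{\pi(a-4h)}{2(M-2j)}.
\end{equation}
Let $Z=\frac\pi2\Z\cup(\frac\pi6+\frac{2\pi}3\Z)$.

\begin{lemma}\label{lem-select}
Let $r$ be large and $\emptyset\ne\cJ_0\subset\{3,\dots,r-2\}$. There are $j\in\cJ_0$ and an admissible $a$ such that, with $h$ the integer nearest to $j\theta_a/\pi$:
\begin{enumerate}
\item $\kappa_k>\kappa_j$ for all other $k\in\cJ_0$;
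\item $\gcd(h,j)$ is $2$ if $j\equiv2\pmod4$ and is $1$ otherwise, and $\gcd(a-4h,M-2j)$ divides $3$;
\item $\operatorname{dist}(\theta_a,Z)\ge M^{1/5}\kappa_j$ and $\theta_L+\theta_R\notin\frac\pi2\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\cJ_0$ put
\[
g_k=\gcd(k,2M),\quad u_k=\frac k{g_k},\quad v_k=\frac{2(M-2k)}{g_k},\quad N_k=\frac{2M}{g_k}=4u_k+v_k,\quad W_k=u_kv_k .
\]
Then $\gcd(u_k,v_k)=1$ and $4\nmid v_k$. Moreover $\kappa_k\ge2\pi/\sqrt{2MW_k}$, with equality exactly when $u_ka\equiv\pm1\pmod{N_k}$. Among the $k$ with $W_k$ maximal, keep only those with $5\mid N_k$ if there are any. Of the remaining ones let $j$ have the smallest $N_j$. We drop the subscript $j$.

Consider the solutions of $ua=1+Nh$. They have the form $a=a_0+Ns$, $h=h_0+us$ with $s\in\Z$. Put $h'=a-4h$, so that $uh'-vh=1$, and put
\[
T=(Wa^2+4)/N=h'-4h+Nhh' .
\]
We require $a$ to be odd, and $p\nmid ahh'T$ for each odd prime $p\mid g$, with two relaxations. For $p=3$ we replace $3\nmid h'$ by $9\nmid h'$. For $p=5\nmid N$ we drop the condition on $T$.

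As polynomials in $s$, the factors $a,h,h',T$ are nonzero modulo $p$, of degrees at most $1,1,1,2$. If $p\mid N$, then $a$ is constant and $T$ is linear modulo $p$. If $3\nmid N$, then $W\not\equiv2\pmod3$, so $3\nmid T$. Hence the conditions can be met at each prime, and they exclude at most five classes for $p\ge7$. They give (2) and $\gcd(a,2M)=1$. If $g>M^{1/4}$, inclusion--exclusion gives a solution $s$ in every interval of length $g/20$, and we arrange $\pi/20\le\theta_a\le\pi/10$. Finally we change the signs of $a,h,h'$ if necessary to make $a$ admissible.

Suppose that (1) fails for some $k$. Then $W_k=W$ and $u_ka\equiv\pm1\pmod{N_k}$, so $N_k$ divides $Wa^2+4=NT$. It also divides $Ng$, so our choices give $N_k\mid2N$. Let $n$ be the odd part of $N_k$, and put $D_k=4u_k-v_k$ and $D=4u-v$. We have
\[
N^2-D^2=N_k^2-D_k^2=16W,\qquad D\equiv\pm D_k\pmod n,\qquad\gcd(D,n)=1 .
\]
Hence $D\equiv\pm D_k\pmod{n^2}$. If $|D|=|D_k|$, then $N=N_k$, and $k=j$ because $4\nmid v$. So $|D|>n^2-N_k$. With $\mu=\min(4u,v)=(N-|D|)/2$ we get
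\[
4\mu(n^2-N_k+\mu)<4\mu(|D|+\mu)=16W<N_k^2 .
\]
This forces $N_k=2n$ and $\mu=v=1$. Then $N$ is an odd multiple of $n$ with $n^2-2n<N\le n^2$, so $N=n^2$. Now $N_k<N$, and $5$ divides both or neither. This contradicts the choice of $j$.

For (3), note that $\theta_a$ lies between $\theta_L$ and $\theta_R$, which differ by $\pi/(gW)$. So (3) is clear if $g>M^{1/4}$. Let $g\le M^{1/4}$ and $l=\min(j,M-2j)$, so that $W\gg Ml/g^2$. By (2), neither $\theta_L$ nor $\theta_R$ lies in $Z$. (If $M-2j=9$ and $3\mid h'$, use $h'/3\equiv3\pmod4$.) Hence $\operatorname{dist}(\theta_a,Z)\gg1/l$, whereas $\kappa_j\ll g/(M\sqrt l)\le M^{-1/4}/l$. If $\theta_L+\theta_R\in\frac\pi2\Z$, comparing denominators gives $g\gg M$, which is false.
\end{proof}

\begin{prop}\label{prop-pos}
If $r$ is large, then $m_j\ge0$ for $3\le j\le r$.
\end{prop}

\begin{proof}
Let $\cJ=\{k\ge3:m_k<0\}$, and suppose that $\cJ$ meets $[3,r]$. Adding $\omega$ to $b$ lowers $d$ by $1$ and leaves $m_3,\dots,m_{r+1}$ unchanged. Adding $\alpha_{r-1}$ lowers $d$ by $2$ and raises $m_{r-1}$ and $m_r$ by $1$. Apply \eqref{rec} until $d\le1$, and use Lemma \ref{lem-asy}, \eqref{trivial} and Galois conjugation. We find that a finite sum
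\begin{equation}\label{sum}
\sum_{b'}q^{c'(b')}\cG_a[\psi_{b'}],\qquad c'(b')\in\Q,
\end{equation}
converges for every admissible $a$. Exactly one term has the same $m_{r-1},m_r$ as $b$.

We first write \eqref{sum} as a Gaussian integral. For operators $\ell_i=\lambda_i(\theta-\theta_a)+\mu_i\frac\ep4\partial_\theta$, Wick's formula states that
\begin{equation}\label{wick}
\cG_a[f_n(\ell_n)\cdots f_1(\ell_1)1]=\Big\langle\prod f_i(Y_i)\Big\rangle,\qquad Y_i\cdot Y_k=\frac{\lambda_i}4\Big(\mu_k-\frac{2\lambda_k}M\Big)\quad(i\le k),
\end{equation}
where the $Y_i$ are any complex linear forms in $y$ with these bilinear products. It suffices to check this for exponentials $f_i$.

In \eqref{word}, apply Lemma \ref{lem-inv} to the negative powers and expand the positive powers into exponentials. Move each $e^{\pm i\phi_k}=q^{(k-l)/8}e^{\pm i(k-l)\theta}e^{\pm i\phi_l}$ to the right until it reaches the next $l\in\cJ$ or the constant $1$. Up to a power of $\ep$, we obtain a finite sum of words of the following kind. There is one factor $e^{in\phi_k}/\sin\phi_k$ or $e^{in\phi_k}$ for each $k\in\cJ$. These are separated by functions of $(\theta,\ep)$ that are holomorphic at $\ep=0$ for $\theta\notin\frac\pi2\Z$.

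Choose real linear forms $\beta_0,\dots,\beta_r$ with $\beta_k\cdot\beta_l=k(1-2l/M)$ for $k\le l$. This is possible because these are the covariances of a Brownian bridge. Put $\beta_{M/2}=0$ and $\beta_{r+1}=-\beta_r+iy_*$. By \eqref{wick} we may substitute
\begin{equation}\label{subst}
\phi_k\mapsto k\theta_a+\frac{\beta_k}2,\qquad\theta\mapsto\theta_a+\frac{\beta_l-\beta_k}{2(l-k)}+\frac{iy_{kl}}{2\sqrt{l-k}} .
\end{equation}
The second rule is used between consecutive members $k,l$ of the list $(0,\cJ,M/2)$, and $y_*,y_{kl}$ are new coordinates. The linear forms occurring in $\theta,\phi_{r-1},\phi_r,\phi_{r+1}$ have absolutely bounded norms. So \eqref{sum} equals a power of $\ep$ times $\langle R\rangle$, with $R$ meromorphic.

We apply Lemma \ref{lem-darboux} to a pole $\phi_j=\pi h$ at distance $\kappa=\kappa_j$. On that hyperplane the variables split into two orthogonal groups. Those applied before $\cD_j^{m_j}$ are centred at $\theta=\theta_L$, $\phi_k=k\theta_L$, and obey \eqref{wick} with $M$ replaced by $2j$. Those applied after it are centred at $\theta=\theta_R$, $\phi_k=\pi h+(k-j)\theta_R$, and obey \eqref{wick} with $M,k$ replaced by $M-2j,k-j$. The commutation rules are unchanged, so in each group we may undo the rewriting.

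Let $\mu=-m_j$. Apart from a scalar with a pole of exact order $\mu-1$ at $\ep=0$, the residue series of a term is therefore the Gaussian integral of the remaining factors of \eqref{word}, times $\Pi_\mu\sin2\theta'$. Its constant term is
\begin{equation}\label{lead}
(\cos2\theta_R-\cos2\theta_L)^{\mu-1}\prod_{3\le k<j}S_k(\theta_L)^{m_k}\prod_{j<k\le r+1}\big(2\sin(\pi h+(k-j)\theta_R)\big)^{m_k}
\end{equation}
times powers of $S_1$ and $S_2$ at $\theta_L$ and $\theta_R$. There are three cases.

\textbf{Case 1.} Suppose that $\cJ_0=\cJ\cap[3,r-2]$ is not empty. Take $j,a,h$ from Lemma \ref{lem-select}. For $k\ge r-1$ we have $k\theta_a\equiv\frac\pi4+(k-\frac M2)\theta_a\pmod\pi$, and this expression lies in $\pi\Z$ only at points of $Z$. So by (1) and (3), the chosen pole is the only singularity of $R$ on $\Omega_\kappa$.

Passing from $b$ to $b+\omega$ or $b+\alpha_{r-1}$ changes only the later factors. It multiplies their value at the centre by $S_1(\theta_R)$ or $1-S_1(\theta_R)$, as in \eqref{rel}. So the sum of these values over $b'$ is the value for $b$ itself. It is nonzero by (2), since $k-j\le(M-2j+1)/2<\frac23(M-2j)$. The first factor of \eqref{lead} is also nonzero, by (3). If $\gcd(h,j)=1$, the residue series is thus nonzero.

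Otherwise $j=2k$ with $k$ odd, and exactly the $m_k$ factors $\sin\phi_k$ vanish at the centre. Here $m_k\ge0$, because there is no other pole on $\Omega_\kappa$. Any two of the corresponding linear forms have product $k/8$. So for even $m_k$ the coefficient of $\ep^{m_k/2}$ is nonzero. For odd $m_k$, the coefficient of $\ep^{(m_k+1)/2}$ arises by pairing one of these forms with a logarithmic derivative of another factor. By \eqref{wick} it is a nonzero multiple of a sum of $m_k$ numbers of the form
\begin{multline*}
\sum_{3\le l<j,\ l\ne k}\min(l,j-l)\,m_l\cot l\theta_L+\sum_{l\le j-2}\pm(b_{l+1}-b_l)\tan\theta_L+2n\cot2\theta_L\\
-(\mu-1)\big(\cot(\theta_L+\theta_R)+\cot(\theta_L-\theta_R)\big),\qquad n\in\Z .
\end{multline*}
For each angle $\varphi$ here, $e^{2i\varphi}$ is a root of unity whose order is not a power of $2$; for the last two angles this uses (3). Hence each tangent and cotangent is $\equiv1$ modulo any prime above $2$. Since $b_{j-1}-b_1=m_3+m_5+\dots+m_{j-1}$, each number is $\equiv m_k\equiv1$. So their sum is nonzero. In every case Lemma \ref{lem-darboux} shows that \eqref{sum} diverges.

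\textbf{Case 2.} Suppose that $j=r-1$ is the least element of $\cJ$. By inclusion--exclusion there is an $h$ with $\gcd(h,j)=1$, $a=4h+1$ admissible and $\theta_a=\frac\pi6+o(1)$. Then $\theta_R=\frac\pi6$ and $\kappa=o(1)$, so there is no other singularity on $\Omega_\kappa$. One term of \eqref{sum} has the largest $\mu$, and for it \eqref{lead} is nonzero. So \eqref{sum} diverges.

\textbf{Case 3.} Suppose that $j=r$ is the least element of $\cJ$. Choose $a=4h+1$ in the same way, with $\theta_a=\frac\pi2-\frac1{10}+o(1)$. Now $\theta_R=\frac\pi2$, and we must first remove the poles at this point. Put $t=\theta-\frac\pi2$. The adjoint of $\phi_k$ for the pairing $\cG_a[fg]$ is $\phi_k^*=\frac{\pi a}4+(k-\frac M2)\theta-\frac\ep4\partial_\theta$. Thus $\sin\phi_r^*$ reverses parity in $t$ and $\sin\phi_{r+1}^*$ preserves it. In each term of \eqref{sum} we replace the factors applied after $\cD_r^{m_r}$ by the function
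\[
Y=K_{m_{r+1}-1}\,(\cD_{r+1}^*)^{m_{r+1}}\big(S_2S_1^{-d}\big),\qquad d\in\{0,1\}.
\]
It is even in $t$. At $\ep=0$ it equals $\pm S_1^{1-d-m_{r+1}}(2\cos\frac t2)^{m_{r+1}}$, which is nonzero at $t=0$.

We claim that on $|t|<1$ the function $Y$ has only simple poles, at points $t\in\delta\Z$, with residues $O(\ep)$. If $m_{r+1}\ge0$, then by induction the successive images of $S_2S_1^{-d}$ are alternately odd with simple poles at odd multiples of $\delta$, and even with simple poles at nonzero even multiples of $\delta$. If $m_{r+1}<0$, put $\varphi=\frac\pi4+\frac\theta2$. Both $S_2$ and $S_2/S_1$ are odd trigonometric polynomials in $\varphi$. The operator $\sin\phi_{r+1}^*$ is conjugate, by a heat operator, to multiplication by $\pm\sin\varphi$. So all the images are odd trigonometric polynomials in $\varphi$, and the only poles come from $K$. In both cases $(\sin\phi_{r+1}^*)^{\pm1}$ does not lower the order of vanishing at $(t,\ep)=(0,0)$. Counting the factors $\sin2\theta$ and $K$, we see that $Y$ has order at least $0$ there. This proves the claim.

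The same properties hold for $YU_\nu$, where $U_\nu$ is one of the polynomials in $\cos2\theta$ occurring in $\Pi_\mu$. Its outermost poles $\pm l\delta$ can be removed by subtracting $O(\ep)$ times
\[
\sin\phi_r^*\Big(\frac1{t-(l-1)\delta}+\frac1{t+(l-1)\delta}\Big),
\]
and an even function has no simple pole at $0$. Repeating this, we get $YU_\nu=Y_\nu+(\sin\phi_r^*)\,u_\nu$, where $u_\nu=O(\ep)$ and $Y_\nu$ is holomorphic for $|t|<1$ and small $\ep$.

In the terms containing $u_\nu$ the factor $1/\sin\phi_r$ cancels. These terms, and those of \eqref{sum} with $m_r\ge0$, are of the form $\cG_a[g]$ with $g$ holomorphic on a fixed disc about $\theta_a$. They involve only a linear form of norm $O(M^{-1/2})$, so they contribute holomorphic functions on $\Omega_\kappa$. In the other terms, the variable $\theta$ before $O_\mu$ also moves by $O(M^{-1/2})$, and by \eqref{subst} the one after it stays in $|t|<1$. So Lemma \ref{lem-darboux} applies. The residue series is nonzero as in Case 2, since $Y_\nu=YU_\nu$ at $\ep=0$. Again \eqref{sum} diverges, a contradiction.
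\end{proof}

\begin{prop}\label{prop-bound}
For large $r$, the number $\|m\|=d+\sum|m_j|$ is bounded by an absolute constant.
\end{prop}

\begin{proof}
Suppose that $r\to\infty$ and $\|m\|\to\infty$. Write $\theta_a=(-1)^r\frac\pi2+t$, where $e^{it}$ runs over the primitive $M$-th roots of unity, and let $\mathbb E$ be the average over $t$. Put $P(t)=\prod S_j^{m_j}$ and
\[
\sigma_f(j)=\mathbb E\big[-2\log|S_j|\cos ft\big]\qquad(f=1,2,4).
\]
The functions $\log|S_j|$ are uniformly bounded in $L^2$, because an interval of length $X$ contains $X\varphi(N)/N+O(N^{1/4})$ integers prime to $N$. Here $\varphi$ is Euler's function.

We first show that
\begin{equation}\label{fourier}
\sum_jm_j\sigma_f(j)=o(\|m\|).
\end{equation}
Let $p^e\to\infty$ be the largest prime power dividing $M$, and let $\gamma=2\pi\lfloor p/3\rfloor/p$. The point $t+\gamma$ is primitive for all but a proportion $o(1)$ of the $t$. By Proposition \ref{prop-lattice}, the $j$ in \eqref{sparse} are either all divisible by $p$, or all congruent to $\pm j_0$ modulo $p^e$ with $p\nmid j_0$. In the first case $P(t+\gamma)=P(t)$. In the second, $P(t+2\pi x/p^e)=A'\xi^x+A''\xi^{-x}$ with $\xi$ of order $p^e$. In both cases $\log|P(t+\gamma)/P(t)|$ is bounded in probability. With the $L^2$ bound, its $L^1$ norm is $o(\|m\|)$. As $e^{if\gamma}$ stays away from $1$, \eqref{fourier} follows.

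Next we find the limit points of $\sigma(j)=(\sigma_1,\sigma_2,\sigma_4)$. We have
\[
-\log|S_j|=\sum_{u\ge1}\frac{(-1)^{ju}}u\cos2jut,\qquad\big|\mathbb E[e^{i(2ju-f)t}]\big|\le\frac1{\varphi(D)},
\]
where $D$ is the additive order of $2ju-f$ modulo $M$. If the order of $2j$ is bounded, then $\sigma(j)\to0$. Otherwise $2jt$ becomes equidistributed, and we may truncate the series with a small $L^1$ error. Along a subsequence, the pairs $(u,f)\in\Z^2$ with $D$ bounded form a subgroup of rank at most one, and $D\to\infty$ for the other pairs. So $\sigma(j)\to0$ unless this subgroup has a generator $(u_0,f_0)$ with $f_0\in\{1,2,4\}$, of order $D_0$, say. In that case
\[
\limsup|\sigma_f(j)|\le[\,f_0\mid f\,]\,\frac{f_0}{f\,|u_0|\,\varphi(D_0)} .
\]
We have $|u_0|\varphi(D_0)\ge2$ unless $2j\equiv\pm f_0\pmod M$, that is, unless $j\in\{1,2,r,r+1\}$. For these four indices the limits are $(0,-1,\frac12)$ for $j=1$, $(0,0,1)$ for $j=2$, and $((-1)^j,\frac12,\frac14)$ for $j=r,r+1$.

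Put $\varrho=\lambda\sigma_1+\frac14\sigma_2-\frac32\sigma_4$, with $\lambda=\frac34$ for even $r$ and $\lambda=-\frac54$ for odd $r$. Up to $o(1)$ we have $\varrho(1)=-1$, $\varrho(2)=-\frac32$, and $\varrho(j)\ge-\frac78$ uniformly for $3\le j\le r$. Also $\varrho(r+1)$ equals $\varrho(1)$ for even $r$ and $\varrho(2)$ for odd $r$. By \eqref{parity}, \eqref{fourier} and Proposition \ref{prop-pos},
\[
d+\frac18\sum_{j=3}^rm_j=o(\|m\|).
\]
Then \eqref{fourier} with $f=1$ gives $m_{r+1}=o(\|m\|)$, and \eqref{parity} gives the same for $m_1$ and $m_2$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that there are unlisted character vectors for infinitely many $r$. Consider the indices $1,2,r,r+1$ and those with $m_j\ne0$. By Proposition \ref{prop-bound} we may pass to a subsequence on which $d$, the number of these indices, their parities and their exponents are fixed. We may also assume that each index is \emph{left} ($j$ is fixed), \emph{right} ($r-j$ is fixed) or \emph{far} ($j\to\infty$ and $r-j\to\infty$). Let $\sE_L,\sE_R,\sE_F$ be the sums of $m_j$ over the even indices of each kind, and $\sO_L,\sO_R,\sO_F$ the sums over the odd ones.

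For right $j$ put $\nu_j=j-\frac M2$. In $S_j$ and $c_j$ we replace $j\theta$ by $\frac\pi4+\nu_j\theta$, which agrees with it modulo $\pi$ at each $\theta_a$. Let $P_0(\theta)=\prod S_j^{m_j}$, the product being over left and right $j$. It is independent of $r$. By \eqref{trivial} and Lemma \ref{lem-L}, there is a rational number $\gamma$ such that at every admissible $\theta_a$
\begin{equation}\label{final}
\Lambda_0(\theta)-\frac1M\frac{P_0''}{P_0}+\sum_{k\text{ far}}m_kc_kR_k(\theta)+\Lambda_F=\gamma .
\end{equation}
Here $\Lambda_F$ is the part of $\Lambda$ in which both indices are far, and
\[
R_k=\sum_{j\text{ left}}n_j\Big(\Big(1-\frac{2k}M\Big)jc_j-c_1+[j\equiv k\ (\mathrm{mod}\ 2)]\tan\theta\Big)-\frac{2k}M\sum_{j\text{ right}}n_j\nu_jc_j .
\]
The function $\Lambda_0$ is a quadratic form in $\tan\theta$ and the left and right $c_j$, independent of $r$. Both $\Lambda_0$ and $P_0''/P_0$ are even about $\pm\frac\pi2$.

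After clearing denominators, \eqref{final} at $\theta_1$ is a vanishing rational combination of boundedly many monomials in $i$, $e^{i\theta}$ and the $e^{2ik\theta}$ with $k$ far. By Mann's theorem \cite{Mann}, it splits into vanishing subsums in each of which the ratios of the monomials have bounded order. We may assume that the splitting is fixed. Since the order of $e^{i\theta_1}$ is unbounded, there is a rational grading in which $e^{i\theta}$ has degree $1$ and each subsum is homogeneous. Hence there are fixed rationals $\nu_k$ with the following property: for each admissible $a$, equation \eqref{final} holds \emph{identically in $\theta$} when we put
\begin{equation}\label{deform}
c_k=\cot\big((k-\nu_k)\theta_a+\nu_k\theta\big)\qquad(k\text{ far}).
\end{equation}
Note that $0<k-\nu_k<M/2$ for large $r$.

Suppose that all the functions \eqref{deform} are regular at a point $\xi\in\{0,\pm\frac\pi2\}$, and let $o$ be the order of $P_0$ there. The double pole of \eqref{final} at $\xi$ has coefficient $C_2-o(o-1)/M$, with $C_2$ independent of $r$. So $o\in\{0,1\}$. Put $\xi_1=(-1)^{r+1}\frac\pi2$. The regularity holds at $\xi=0$ for $a=1$, and at $\xi=\xi_1$ for $a=(-1)^{r+1}(M-2)$. Therefore
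\begin{equation}\label{orders}
\sE_L+\sO_L\in\{0,1\},\qquad\sE_L+\sO_R\in\{0,1\}.
\end{equation}

We claim that $\sE_F+\sO_F\le1$. For even $r$, adding the two numbers in \eqref{orders} and using \eqref{parity} gives $d+\sO_F+2\sE_F+2\sE_R\le1$. All terms are nonnegative by Proposition \ref{prop-pos}, so the claim follows. For odd $r$, subtracting them gives $2\sO_R+\sO_F+d\le1$, again with nonnegative terms. If $\sO_F=0$, the functions \eqref{deform} with $a=4-M$ are regular at $-\frac\pi2$. So $1-\sE_F=\sE_L+\sE_R\ge0$, as claimed. If $\sO_F=1$, then $d=\sO_R=0$, $\sO_L=-1$ and $\sE_L=1$. Take $a=M-2$. At $\theta=\frac\pi2$ we have $c_k>0$ for odd far $k$ and $c_k<0$ for even far $k$. The residue of \eqref{final} there is a sum of terms $(2-\frac{2k}M)c_k$ with $k$ odd, $-\frac{2k}Mc_k$ with $k$ even, and $-c_k$ from pairs of even far indices. All are positive, which is impossible. This proves the claim, and two cases remain.

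\textbf{Case 1.} There is one far index $k$, with $m_k=1$. If $R_k\ne0$, then \eqref{final} makes \eqref{deform} with $a=1$ a rational function of $e^{i\theta}$ over $\Q(i)$. Then the root of unity $e^{2i(k-\nu_k)\theta_1}$ lies in $\Q(i)$, although its argument is in $(0,\frac\pi2)$. So $R_k=0$.

The pole of $R_k$ at $0$ gives $\sum_{\rm left}n_j=0$. Hence $\sum_{\rm right}n_j=0$, since $\sum n_j=1$. The value at $0$ then gives $\sum_{\rm right}n_j(r+1-j)=0$. By Proposition \ref{prop-pos} all right $n_j$ vanish, and in particular $d=0$. If $k\equiv r\pmod2$, then by \eqref{parity} the residue of $R_k$ at $\frac\pi2$ is $1\pm(1-\frac{2k}M)\ne0$. So $k\equiv r+1\pmod2$, and $R_k=(1-\frac{2k}M)P_0'/P_0$. Thus $P_0$ is constant, and all left exponents vanish. This is the vector $B_\lambda$ with $k=r+1-2\lambda$.

\textbf{Case 2.} There is no far index. Since \eqref{final} holds for infinitely many $M$, the quotient $P_0''/P_0$ is constant. Put $X=-ie^{i\theta}$, and write $\doteq$ for equality up to a monomial. Then
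\[
S_j\doteq X^{2j}-(-1)^j\ \ (j\text{ left}),\qquad S_j\doteq X^{|M-2j|}-(-1)^{r-j}\ \ (j\text{ right}),
\]
and $P_0\doteq1$ or $P_0\doteq X^\nu\pm1$.

The only multiplicative relation among all functions $S_j$ of these two forms is $S_2=S_1S_rS_{r+1}$. To see this, let $v$ be the largest odd part of an exponent of $X$ in a relation. The zeros of order $2^kv$ with $k\ge3$, taken with $k$ decreasing, eliminate $S_{4v},S_{8v},\dots$. For $v\ge3$ the zeros of orders $v,2v,4v$ then separate $S_{2v},S_v,S_{(M-v)/2}$. For $v=1$ they leave just the stated relation.

A binomial $X^\nu\pm1$ which is not one of the $S_j$ equals $S_{2j}/S_j$ for some $j$, or $S_{2v}/(S_vS_{(M-v)/2})$ for some odd $v\ge3$. By Proposition \ref{prop-pos}, $P_0$ is therefore one of
\[
S_k,\qquad1,\qquad S_2/S_1,\qquad S_4/S_2 .
\]
Together with $\sum n_j=1$ this determines all $n_j$, and hence $b_1,\dots,b_{r-1}$. The first equation of \eqref{parity} forces, respectively, $k\equiv r+1\pmod2$, $r$ even, $r$ odd and $r$ even. So $b_1,\dots,b_{r-1}$ agree with those of $B_\lambda$, $B^{(0)}$, $B^{(1)}$ or $B^{(2)}$. Finally $c_r(\theta_1)^2$ is irrational, so Lemma \ref{lem-L} shows that $b_r^2$ agrees as well.

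In both cases $b$ is on the list, a contradiction. The four vectors $B_\lambda,B^{(0)},B^{(1)},B^{(2)}$ have $|b_r|=0,\frac12,\frac12,\frac12$, so exactly the last three differ from their mirror images. This gives the stated counts.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAB} A.K. Agarwal, G.E. Andrews and D.M. Bressoud, The Bailey lattice, J. Indian Math. Soc. 51 (1987), 57--73.
\bibitem{BIS} D. Bressoud, M.E.H. Ismail and D. Stanton, Change of base in Bailey pairs, Ramanujan J. 4 (2000), 435--453.
\bibitem{Cooper} S. Cooper, The Askey--Wilson operator and the ${}_6\phi_5$ summation formula, South East Asian J. Math. Math. Sci. 1 (2002), 71--82.
\bibitem{HB} C. Hakimoglu-Brown, A complete classification of modular Nahm sums of rank two, arXiv:2611.12868.
\bibitem{Mann} H.B. Mann, On linear relations between roots of unity, Mathematika 12 (1965), 107--117.
\bibitem{Milas} A. Milas, Nahm sums and principal subspaces, arXiv:2612.22160.
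\bibitem{Slater} L.J. Slater, A new proof of Rogers's transformations of infinite series, Proc. London Math. Soc. (2) 53 (1951), 460--475.
\bibitem{SW} K. Sun and H. Wang, Dynkin diagrams, generalized Nahm sums and 2d CFTs, arXiv:2604.00847.
\bibitem{VZ} M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, Commun. Number Theory Phys. 5 (2011), 617--642.
\bibitem{WW} L. Wang and S. Wang, Modular Nahm sums for the inverse Cartan matrix of type $D_r$, arXiv:2607.08606.
\bibitem{Zagier} D. Zagier, The dilogarithm function, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.
\end{thebibliography}
\end{document}
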